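# A short proof of Ohba's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noel, Reed and Wu proved Ohba's conjecture that every graph $G$ with at most $2\chi(G)+1$ vertices has list chromatic number $\chi(G)$. We give a short proof, by direct induction on a stronger statement that allows lists of unequal sizes. The only result we use is Hall's theorem.

## 1. Introduction

Suppose that each vertex $v$ of a finite graph $G$ has a finite list $L(v)$ of colours. An *$L$-colouring* is a proper colouring in which each vertex receives a colour from its list. The *list chromatic number* $\chi_\ell(G)$ is the least $k$ such that an $L$-colouring exists whenever all lists have size at least $k$. Clearly $\chi_\ell(G)\ge\chi(G)$. Ohba [11] conjectured the following.

**Theorem 1** (Noel, Reed and Wu [9]). *If $|V(G)|\le 2\chi(G)+1$, then $\chi_\ell(G)=\chi(G)$.*

**Previous work.** The bound cannot be raised to $2\chi(G)+2$ [1]. Before [9], Reed and Sudakov had proved the conclusion for graphs with at most $\frac53\chi-\frac43$ vertices [13] and with at most $(2-o(1))\chi$ vertices [12]. Kostochka, Stiebitz and Woodall [5] had proved the conjecture for independence number at most five.

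To our knowledge, the argument of [9], also presented in [8], is the only previous proof of the full theorem. It introduces "near-acceptable" colourings, in which two kinds of "frequent" colours may be used outside the lists. It shows that such colourings can be repaired, and constructs one by a three-phase greedy procedure when there are enough frequent colours. It then finds these colours by passing to a maximal list assignment and combining several counting estimates. Wang and Qian [14] adapt this method to signed graphs. The extensions to larger graphs by Noel, West, Wu and Zhu [10] and by Zhu and Zhu [15] both use Theorem 1.

**What is new.** We prove a stronger statement, Theorem 2, for which ordinary induction works. After two standard reductions, the proof examines one move: give a colour to as many vertices as possible. A single double count shows that some such move preserves the hypotheses. No vertex is coloured outside its list or recoloured, and no list is enlarged. The proof also gives a polynomial-time algorithm.

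**Sources of ideas.** Step 1 below is a version of the "small pot lemma" of Kierstead [4] and of Reed and Sudakov [12, 13]. The reduction in Step 2 goes back to Erdős, Rubin and Taylor [2]. Both are also used in [9], and we prove them here in the form we need.

Our hypotheses are inspired by a lemma of Kozik, Micek and Zhu [6] on complete multipartite graphs with parts of size at most three. That lemma has conditions like (B) for pairs and triples, and bounds the list sizes of the one-vertex parts in a fixed order. We replace the ordering by the Hall-type condition (C). Together with (A), this lets us treat parts of every size at once. The argument about unions in Step 4 is standard in matching theory [7].

We use Hall's theorem [3] in the following form: *a finite family of sets has distinct representatives if and only if, for every $j$, any $j$ of the sets have a union of size at least $j$.*

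## 2. A stronger statement

Let $G$ be a complete multipartite graph with vertex set $V$, with $n$ vertices and $k$ parts. A part is *big* if it has at least two vertices. A vertex that forms a part by itself is a *singleton*. Let $b$ be the number of big parts, let $S$ be the set of singletons, and put $s=|S|$. Thus
$$k=s+b\qquad\text{and}\qquad n\ge s+2b.$$
Put
$$n^*=\begin{cases}n-1&\text{if some part has at least three vertices,}\\ n&\text{otherwise.}\end{cases}$$
For $X\subseteq V$ write $L(X)=\bigcup_{v\in X}L(v)$. Call the pair $(G,L)$ *good* if it satisfies the following three conditions.

- **(A)** $|L(v)|\ge (n-1)/2$ for every vertex $v$.
- **(B)** $\sum_{v\in Q}|L(v)|\ge n^*+(|Q|-2)k$ for every subset $Q$ of a part with $|Q|\ge2$.
- **(C)** $|L(X)|\ge |X|+b$ for every nonempty $X\subseteq S$.

**Theorem 2.** *If $(G,L)$ is good, then $G$ has an $L$-colouring.*

*Proof of Theorem 1 from Theorem 2.* Let $k=\chi(G)$, and let all lists have size at least $k$. By adding all edges between different classes of a $k$-colouring, we may assume that $G$ is complete $k$-partite. Condition (A) holds because $n\le 2k+1$. We have $n^*\le 2k$ in both cases of its definition, so the right side of (B) is at most $|Q|k$, and (B) holds. Condition (C) holds because $|X|+b\le k$. ∎

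The idea behind the conditions is as follows. Using a colour on two or more vertices preserves (A). Using it on as many vertices as possible also preserves (B). So only (C) can obstruct such a move. We will see that it obstructs at most $k$ colours, and that this is too few.

## 3. Proof of Theorem 2

Suppose that $(G,L)$ is a good pair with no $L$-colouring, and that $n$ is as small as possible. Then $n\ge1$. Since $n\ge 2b$ and list sizes are integers, (A) gives
$$|L(v)|\ge b\quad\text{for every } v\in V. \tag{1}$$

To *play* a colour $c$ on a part $P$ is to give $c$ to every vertex of $P$ whose list contains it, delete those vertices, and remove $c$ from all remaining lists. A colouring of the resulting pair extends to an $L$-colouring of $G$. By minimality, a play that deletes at least one vertex cannot produce a good pair.

### Step 1. *We have $|L(V)|\le n-1$.*

We first check that deleting any vertex $v$ leaves a good pair. None of $n$, $n^*$, $k$ increases, so (A) and (B) persist. Condition (C) clearly persists unless $v$ lies in a part $\{v,w\}$ of size two. In that case $w$ becomes a singleton and there are $b-1$ big parts. The required inequality $|L(X)|\ge |X|+b-1$ follows from (1) if $X=\{w\}$, and otherwise from (C) applied to $X\setminus\{w\}$. Hence every proper induced subgraph of $G$ has an $L$-colouring.

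The lists of $G$ have no distinct representatives. By Hall's theorem there is a set $W\subseteq V$ with $|L(W)|<|W|$; choose a maximal one. By maximality, $|L(T)\setminus L(W)|\ge|T|$ for every $T\subseteq V\setminus W$. By Hall's theorem again, the vertices of $V\setminus W$ can be given distinct colours from their lists, all outside $L(W)$. So $G[W]$ has no $L$-colouring, and therefore $W=V$.

### Step 2. *No colour lies in all the lists of a big part. Moreover, some part has at least three vertices, so $n^*=n-1$.*

Suppose that $c$ lies in all the lists of a big part $P$, and play $c$ on $P$. Then $k$ and $b$ drop by one, and $S$ is unchanged. Both $n$ and $n^*$ drop by at least two; for $n^*$, note that $n-n^*$ can change only if $|P|\ge3$. So the right sides of (A), (B), (C) drop by at least $1$, $|Q|$, $1$ respectively, while the left sides drop by at most these amounts. The new pair is good, a contradiction.

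If all vertices were singletons, then (C) would give $|L(V)|\ge n$. If a largest part had exactly two vertices, then their lists would be disjoint, and (B) would give $|L(V)|\ge n^*=n$. Both contradict Step 1.

### Step 3. *Every greedy play is obstructed by a large set of singletons.*

For a colour $c$, let $m(c)$ be the largest number of vertices in one part whose lists contain $c$. Call a set $X\subseteq S$ *critical* if
$$|L(X)|=|X|+b\qquad\text{and}\qquad |X|>s/2 .$$

**Claim.** *Suppose that $m(c)\ge2$. Let $P$ be any part attaining $m(c)$, and let $R=\{v\in P: c\notin L(v)\}$. Then there is a critical set $X$ with $c\in L(X)$. If $R=\{w\}$, then $X$ can be chosen so that also $L(w)\subseteq L(X)$.*

*Proof.* Play $c$ on $P$. By Step 2, $R$ is nonempty, so $k$ is unchanged. Since $n$ drops by $m(c)\ge2$, condition (A) persists.

Condition (B) also persists. If a part with at least three vertices remains, then $n^*$ drops by $m(c)$, and the left side of (B) drops by at most $m(c)$. Otherwise $n^*$ drops by $m(c)-1\ge1$, and $Q$ is a pair that is either $R$ or a whole part of $G$. By the definition of $R$ or by Step 2, at most one of its two lists contains $c$, so the left side drops by at most one.

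Hence (C) fails for the new pair. There are two cases.

*Case 1: $|R|\ge2$.* Then $S$ and $b$ are unchanged. So some nonempty $X\subseteq S$ has $|L(X)|=|X|+b$ and $c\in L(X)$. Since $|P|\ge4$, we have $n\ge s+2b+2$. By (A),
$$|X|+b=|L(X)|\ge \frac{n-1}{2}>\frac s2+b,$$
so $X$ is critical.

*Case 2: $R=\{w\}$.* Then $w$ becomes a singleton and there are $b-1$ big parts. The new condition (C) holds for subsets of $S$, which lose at most one colour. It holds for $\{w\}$ by (1), since $c\notin L(w)$. So it fails for $X\cup\{w\}$ for some nonempty $X\subseteq S$. This gives
$$\bigl|(L(X)\cup L(w))\setminus\{c\}\bigr|\le |X|+b-1\le |L(X)|-1 .$$
It follows that $|L(X)|=|X|+b$ and $L(w)\cup\{c\}\subseteq L(X)$. By (A),
$$|X|+b=|L(X)|\ge |L(w)|+1\ge\frac{n+1}{2}>\frac s2+b,$$
so $X$ is critical. This proves the claim.

### Step 4. *The double count.*

Any two critical sets $X$ and $Y$ intersect, since each contains more than half of $S$. Applying (C) to $X\cap Y$ gives
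$$|L(X\cup Y)|\le |L(X)|+|L(Y)|-|L(X\cap Y)|\le |X\cup Y|+b .$$
By (C) equality holds, so $X\cup Y$ is critical. Thus the union $U$ of all critical sets is critical or empty. Put $F=L(U)$. Then $|F|\le s+b=k$, and by the Claim, $F$ contains every colour $c$ with $m(c)\ge2$.

Let $P$ be a largest part, and put $p=|P|\ge3$. A colour outside $F$ lies in at most one list of $P$. By Step 2, a colour in $F$ lies in at most $p-1$ lists of $P$. Using (B) and Step 1, we obtain
$$n-1+(p-2)k\;\le\;\sum_{v\in P}|L(v)|\;\le\;|L(V)|+(p-2)|F|\;\le\; n-1+(p-2)k .$$
So equality holds throughout. Hence $|F|=k$, and each $c\in F$ is missing from the list of exactly one vertex $w_c\in P$. By Step 2 and the choice of $P$, we have $m(c)=p-1\ge2$, and $P$ attains this value. The Claim therefore gives $L(w_c)\subseteq F$.

Let $Q=\{w_c:c\in F\}$. The lists of $Q$ are contained in $F$, and each colour of $F$ is missing from exactly one of them. Thus
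$$\sum_{v\in Q}|L(v)|=(|Q|-1)k .$$
The set $Q$ is nonempty, and so are its lists, by (1). Hence $|Q|\ge2$. Now (B) gives $(|Q|-1)k\ge n-1+(|Q|-2)k$, that is, $n\le k+1$. But $G$ has $k$ parts, one of which has at least three vertices, so $n\ge k+2$. This contradiction proves Theorem 2. ∎

## 4. Two remarks

**The role of $n^*$.** One cannot replace $n^*$ by $n-1$ in (B). The three-vertex path with lists $\{1\},\{1,2\},\{2\}$, in this order, would then be good, but it has no $L$-colouring.

**An algorithm.** Goodness can be tested in polynomial time. For (B), it suffices to test the $q$ shortest lists of each part, for each $q\ge2$. By Hall's theorem, (C) holds exactly when, for each $x\in S$, the lists of the singletons together with $b$ extra copies of $L(x)$ have distinct representatives.

A good pair with $n\ge1$ can be reduced to a smaller one as follows.

- If $|L(V)|\le n-1$, try all plays that delete at least two vertices. Steps 2–4 use minimality only to assert that none of these plays produces a good pair, and they reach a contradiction. So one of them does.
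- If $|L(V)|\ge n$, start with $W=\emptyset$. While the sets $L(v)\setminus L(W)$, for $v\in V\setminus W$, have no distinct representatives, add to $W$ a set of vertices violating Hall's condition for this family. At the end, either $W=\emptyset$ or $|L(W)|<|W|$, so $W\ne V$. Colour $V\setminus W$ with the representatives and continue with $(G[W],L)$, which is good by the first paragraph of Step 1.

After at most $n$ reductions, every vertex is coloured. Thus the colourings in Theorem 2 can be found in polynomial time. The same holds for Theorem 1, given a $\chi(G)$-colouring of $G$.
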